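\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[a4paper,textwidth=14.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}_\eps}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\nab}{\nabla_{\!\eps}}
\newcommand{\oN}{\omega^{(N)}}

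\title{Error estimates and Gaussian fluctuations for reaction--diffusion processes through thin random layers of high, moderate and low diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a nonlinear reaction--diffusion equation in two $n$-dimensional bulk domains joined by a layer whose thickness is of order $\eps$. The diffusion coefficient and the kinetics in the layer are random with correlation length $\eps$, and the diffusivity has size $\eps^\gamma$. For every $n\ge2$ and every $\gamma\in[-1,1]$, including the critical case $\gamma=1$, we prove that the deviation of the solution from its mean, divided by $\eps^{(n-1)/2}$, converges to a Gaussian field. We compute its covariance from the macroscopic model. In general, therefore, no deterministic interface law is more accurate than $\eps^{(n-1)/2}$. For $\gamma<1$ we also estimate the error of the effective interface law. If $\gamma\le0$, this estimate reaches the limit of accuracy for $n=2$, and reaches it up to a factor $|\log\eps|^{1/2}$ for $n=3$. The main tool is an $L^p$-estimate for the gradient in the layer which is uniform in the thickness and in the contrast.
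\end{abstract}

\section{Introduction}

Membranes, endothelial walls, filters and filled fractures are too thin and too finely structured to be resolved in a simulation. They are replaced by a surface carrying an effective interface law. Rigorous derivations of such laws usually assume that the layer is periodic. In a real layer, pores and reactive sites are placed irregularly and only their statistics are known. Two samples of the same material then produce different concentrations, and one has to ask how accurate a deterministic interface law can be, and what it leaves out.

We address these questions for a semilinear reaction--diffusion equation in two bulk domains, coupled through a layer of thickness $2\eps$ with capacity $\eps^{-1}$ and diffusivity $\eps^\gamma$. For periodic layers there are three limit laws on the interface $\Sigma$. High diffusivity, $\gamma=-1$, leads to a reaction--diffusion equation on $\Sigma$, and moderate diffusivity, $|\gamma|<1$, to the same law without surface diffusion \cite{GNK}. For low diffusivity, $\gamma=1$, a nonlinear parabolic cell problem stays attached to each point of $\Sigma$ \cite{NJ}. Our starting point is the work of Gahn, J\"ager and Neuss-Radu \cite{GJN}, who prove error estimates of order $\eps$ for periodic layers and $\gamma=-1$. They leave open whether this order can be improved, propose a modified law for $|\gamma|<1$, and note that their method does not directly reach $\gamma=1$. Other estimates for deterministic layers can be found in \cite{DV,MPR}.

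For uniformly elliptic random media filling the whole space, optimal error estimates are available \cite{GO,AKM,JO}, and the fluctuations are known to be Gaussian \cite{GM,DGO}. Fluctuations for semilinear equations with a random potential are studied in \cite{BJ2,HP}, and an interface between two random media in \cite{JR}. Closest to our geometry are works in which the randomness is concentrated at a boundary: rough walls \cite{GV}, a random Robin coefficient \cite{BJ1}, and a coating of sound-soft particles \cite{BFG}. These do not cover layers with their own transport and reaction dynamics, for which we know of no earlier convergence rate or fluctuation result in the random case.

In the present paper we prove a central limit theorem for the solution in all three regimes and in all dimensions, see Theorem \ref{thm:clt}. For $\gamma<1$ the limit solves the linearized macroscopic problem with a white noise in the interface condition. For $\gamma=1$ its covariance involves the full nonlinear response of the cell problem. Theorem \ref{thm:error} estimates the error of the deterministic law for $\gamma<1$. For random layers, the order $\eps$ of \cite{GJN} turns out to be a barrier in three dimensions and to be out of reach in two.

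The main difficulty is a gradient estimate. Changing the medium in one cell changes the solution by an amount that contains the product of two gradients in this cell. We therefore need more than four moments of the gradient, with no loss in $\eps$. Since the contrast $\eps^\gamma$ tends to zero or infinity, the regularity theory for uniformly elliptic operators does not apply. We cut off the correctors at $\eps^\gamma$ cells, the distance beyond which the bulk conducts more than the layer, and continue them into the bulk by exact solutions. The whole residual can then be moved into the layer. An $L^p$-energy estimate and a Caccioppoli inequality that is uniform in the contrast give the required bound, see Theorem \ref{thm:grad}. A second difficulty is the nonlinearity: for $\gamma=1$ the response to a single cell cannot be linearized, and we have to show that its nonlinear part stays near that cell.

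Several tools are borrowed. The moment bounds for the correctors adapt the method of \cite{GO}, in the form given in \cite{JO}, to a slab. Skew-symmetric flux potentials with vanishing normal part are used for periodic layers in \cite{GJN}. The martingale approach to the central limit theorem follows \cite{BSW}, and our unfolding operator is a variant of the one in \cite{NV}.

Section \ref{sec:micro} contains the microscopic model and Section \ref{sec:main} the main results. The macroscopic models and the correctors are defined in Sections \ref{sec:macro} and \ref{sec:corr}. We prove the error and gradient estimates in Section \ref{sec:error} and the central limit theorem in Section \ref{sec:fluct}. An appendix treats the regularity of the macroscopic problem.

\subsection{Original contributions}

The new results of this paper are:
\begin{enumerate}[label=-]
\item a central limit theorem with an explicit covariance for nonlinear reaction--diffusion through a random layer, for all $\gamma\in[-1,1]$ and $n\ge2$,
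\item a lower bound for the error of every deterministic interface law,
\item error estimates for random layers with Lipschitz kinetics and $\gamma<1$, including an $H^1$-estimate with correctors for $\gamma=-1$,
\item $L^p$-estimates for the gradient in the layer for all $p<\infty$, uniformly in $\eps$ and $\gamma$.
\end{enumerate}

\section{The microscopic model}\label{sec:micro}

Let $n\ge2$, $d=n-1$, $\Sigma=\R^d/\Z^d$, $\gamma\in[-1,1]$, and $\eps=1/N$ with a large integer $N$. The layer $\Omega_\eps^M=\Sigma\times(-\eps,\eps)$ lies between two bulk domains of height $H$, which we translate to $\Omega^+=\Sigma\times(0,H)$ and $\Omega^-=\Sigma\times(-H,0)$. The microscopic variable is $y=(\y,s)$, and we put
\[
Z_\infty=\R^d\times(-1,1),\qquad Z=[0,1)^d\times(-1,1),\qquad Z_R=[-R,R)^d\times(-1,1).
\]

The medium is generated by independent, identically distributed variables $\omega=(\omega_z)_{z\in\Z^d}$ with values in a standard Borel space. Let $(\tau_z\omega)_{z'}=\omega_{z+z'}$. A random field on $Z_\infty$ is \emph{stationary} if $\psi(y+z,\omega)=\psi(y,\tau_z\omega)$ for $z\in\Z^d$. It is \emph{local} if, in addition, its restriction to $Z$ depends on finitely many $\omega_z$. To fit the medium to $\Sigma$, we use the $N$-periodic extension $\oN$ of $(\omega_z)_{z\in I_N}$, where $I_N=\Z^d\cap[-\frac N2,\frac N2)^d$. Thus each of the $N^d$ cells of the layer carries its own independent variable. The concentration $c_\eps=(c_\eps^+,c_\eps^M,c_\eps^-)$ solves
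\begin{equation}\label{micro}
\begin{aligned}
\partial_tc_\eps^\pm-\nabla\cdot(D^\pm\nabla c_\eps^\pm)&=f^\pm(c_\eps^\pm)&&\text{in }(0,T)\times\Omega^\pm,\\
\tfrac1\eps\partial_tc_\eps^M-\eps^\gamma\nabla\cdot\big(a(\tfrac x\eps,\oN)\nabla c_\eps^M\big)&=\tfrac1\eps g(\tfrac x\eps,c_\eps^M,\oN)&&\text{in }(0,T)\times\Omega_\eps^M.
\end{aligned}
\end{equation}
Concentration and normal flux are continuous across the two faces of the layer, the flux vanishes at $x_n=\pm H$, and $c_\eps(0)=c^0$.

\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item The matrices $D^\pm$ are constant, symmetric and positive definite.
\item The field $a$ is local and symmetric, and $\lambda\le a\le\lambda^{-1}$ for some $\lambda>0$. It is H\"older continuous in $y$, uniformly in $\omega$.
\item The functions $f^\pm$ are Lipschitz continuous. The function-valued field $y\mapsto g(y,\cdot,\omega)$ is local, $g(y,0,\omega)$ is bounded, and $g$ is Lipschitz continuous in $c$, uniformly in $y$ and $\omega$.
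\item The initial value is deterministic and bounded, with $c^{0,\pm}\in H^1(\Omega^\pm)$ and $c^{0,M}=c^{0,\pm}|_\Sigma\in H^1(\Sigma)$.
\end{enumerate}
For the fluctuations we also need
\begin{enumerate}[label=(A3)$'$]
\item The derivatives $\partial_cf^\pm$ and $\partial_cg$ are Lipschitz continuous in $c$, uniformly in $y$ and $\omega$.
\end{enumerate}
For example, $a$ and $g$ may be smooth functions of the truncated distance to a Poisson point process in $Z_\infty$. We fix an integer $R_0$ such that $\omega_0$ influences $a$ and $g$ only in $Z_{R_0}$.

\medskip\noindent\textbf{Weak formulation.}
We stretch the layer onto $\Omega^M=\Sigma\times(-1,1)$ by $s=x_n/\eps$, and let $\Omega$ be the disjoint union of $\Omega^+$, $\Omega^M$ and $\Omega^-$. On $\Omega^M$, fields depending on $(y,\omega)$ are evaluated at $((\x/\eps,s),\oN)$. Put
\[
\nab=(\eps\nabla_{\x},\partial_s),\qquad \kappa=\eps^\gamma,\qquad \theta=\kappa/\eps\in[1,\eps^{-2}],\qquad \ell=\kappa\eps\le1 .
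\]
Let $V$ be the space of triples of $H^1$-functions with $u^M(\cdot,\pm1)=u^\pm(\cdot,0)$, and let
\[
\cE_\eps(u,\varphi)=\sum_\pm\int_{\Omega^\pm}D^\pm\nabla u\cdot\nabla\varphi+\theta\int_{\Omega^M}a\nab u\cdot\nab\varphi,\qquad
\cB_\eps(u,\varphi)=\cE_\eps(u,\varphi)+(u,\varphi),
\]
where $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$. We write $\cA$ for the self-adjoint operator of $\cE_\eps$, and $\cR_\eps=(\cA+1)^{-1}$, $P_t=e^{-t\cA}$. With $G_\eps(u)=(f^+(u^+),g(\cdot,u^M),f^-(u^-))$, problem \eqref{micro} becomes
\[
\partial_tc_\eps+\cA c_\eps=G_\eps(c_\eps),\qquad c_\eps(0)=c^0 .
\]

We denote spatial Lebesgue norms by $\|\cdot\|_p$, the norm of $L^2((0,T)\times\Omega)$ by $\|\cdot\|_{2,T}$, and moments by $\|X\|_{(m)}=(\E|X|^m)^{1/m}$. Vectors in $\R^d$ are extended by zero to $\R^n$, and a repeated index $i$ is summed from $1$ to $d$. Constants $C$ may depend on the data and on the exponents involved, but never on $\eps$, $\gamma$ or $\omega$.

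\begin{proposition}\label{prop:apriori}
If $b$ is bounded and $\partial_tu+\cA u-bu=F$, $u(0)=u^0$, then
\begin{gather*}
\sup_t\cB_\eps(u,u)+\|\partial_tu\|_{2,T}^2+\|\cA u\|_{2,T}^2\le C\big(\cB_\eps(u^0,u^0)+\|F\|_{2,T}^2\big),\\
\|u\|_\infty\le C\big(\|u^0\|_\infty+\|F\|_\infty\big),
\end{gather*}
with $C=C(T,\|b\|_\infty)$. Problem \eqref{micro} has a unique solution, and for $u=c_\eps$ both left-hand sides are bounded by $C$.
\end{proposition}
\begin{proof}
The first estimate follows by testing with $\partial_tu$. Since $\cE_\eps$ is a Dirichlet form, $P_t$ is a contraction on every $L^p(\Omega)$. Duhamel's formula gives the second estimate, and Picard iteration gives $c_\eps$. Finally $\cB_\eps(c^0,c^0)\le C$, because $\theta\eps^2\le1$.
\end{proof}

\section{Main results}\label{sec:main}

The macroscopic solutions $c_0$ and $c_{0,\ell}$, the adjoint solution $v_0$ and the limit gradient $\Gamma$ are defined in Section \ref{sec:macro}, and the corrector $w$ in Section \ref{sec:corr}. We put
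\[
\mu(r)=\sqrt r\ \text{ if }n=2,\qquad \mu(r)=\sqrt{\log(2+r)}\ \text{ if }n=3,\qquad \mu(r)=1\ \text{ if }n\ge4 .
\]

\subsection{Accuracy of the effective interface law}

\begin{theorem}\label{thm:error}
Assume (A1)--(A4), and let $-1\le\gamma<1$ and $\ell=\eps^{1+\gamma}$. Then
\[
\big(\E\|c_\eps-c_{0,\ell}\|_{2,T}^2\big)^{1/2}\le C\big(\eps\mu(1/\eps)+\eps^{1-\gamma}\big).
\]
If $\gamma=-1$ and $\partial_tc_0^M\in L^2(0,T;H^1(\Sigma))$, then $\zeta_\eps=c_\eps-c_0-w[c_0]$ satisfies, in the original variables,
\[
\E\int_0^T\Big(\sum_\pm\|\zeta_\eps^\pm\|_{H^1(\Omega^\pm)}^2+\frac1\eps\|\zeta_\eps^M\|_{H^1(\Omega_\eps^M)}^2\Big)dt\le C\eps^2\mu(1/\eps)^2 .
\]
\end{theorem}

The hypothesis on $\partial_tc_0^M$ is also made in \cite{GJN} for the periodic estimate of order $\eps$.

\subsection{Gaussian fluctuations}

Let $\omega'$ be an independent copy of $\omega$, and let $\omega^z$ be $\omega$ with $\omega_z$ replaced by $\omega_z'$. In the next theorem a tilde means evaluation at $\omega^0$ in place of $\omega$. The $\sigma$-algebra $\cF_z$ is generated by the $\omega_{z'}$ with $z'\le z$ in lexicographic order. For deterministic $h\in L^\infty((0,T)\times\Omega)$ we set
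\[
S_\eps(h)=\eps^{-\frac{n-1}2}\int_0^T(c_\eps-\E c_\eps,h)\,dt .
\]

\begin{theorem}\label{thm:clt}
Assume (A1)--(A4) and (A3)$'$.
\begin{enumerate}[label=(\roman*)]
\item For every $m<\infty$ we have $\|S_\eps(h)\|_{(m)}\le C\|h\|_\infty$, uniformly in $\eps$ and $\gamma\in[-1,1]$.
\item For each fixed $\gamma\in[-1,1]$, the variable $S_\eps(h)$ converges in law, with all moments, to a centred Gaussian variable with variance
\[
\sigma_h^2=\int_\Sigma\E\big[\E[\Psi_h(\x)\,|\,\cF_0]^2\big]\,d\x .
\]
Here $\Psi_h$ is the limit in $L^2(\Sigma\times\PP)$, as $R\to\infty$, of
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_h^R=\int_0^T\!\!\int_{Z_R}\Big[&(\tilde a-a)\,\widetilde{\Gamma c_0}\cdot\Gamma v_0\\
&+\big(g(y,c_0^M)-\tilde g(y,\tilde c_0^M)-\partial_cg(y,c_0^M)(c_0^M-\tilde c_0^M)\big)v_0^M\Big]dy\,dt .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

Since $\Psi_h$ is linear in $h$, the convergence holds jointly for finitely many test functions.

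\begin{remark}[Noise in the interface law]\rm
For $\gamma<1$ the functions $c_0$ and $v_0$ are deterministic. Let $\ell_0=1$ if $\gamma=-1$ and $\ell_0=0$ otherwise. Let $(W^g(\x,c),W^A(\x))$ be the Gaussian white noise in $\x\in\Sigma$ with the covariance of the family
\[
\E\Big[\int_{Z_\infty}(g-\tilde g)(y,c)\,dy\,\Big|\,\cF_0\Big],\qquad
\E\Big[\int_{Z_\infty}(a-\tilde a)(e_j+\tilde\Phi_j)\cdot(e_i+\Phi_i)\,dy\,\Big|\,\cF_0\Big],
\]
with $\Phi_i$ from \eqref{cell}. By \eqref{Psi}, the limit of $S_\eps(h)$ has the law of
\[
\int_0^T\!\!\int_\Sigma\big(W^g(\x,c_0^M)\,v_0^M-\ell_0W^A\nabla c_0^M\cdot\nabla v_0^M\big)\,d\x\,dt .
\]
So the limit field is the solution, defined by duality, of the linearization of \eqref{macro} with the source $W^g(\cdot,c_0^M)+\ell_0\nabla\cdot(W^A\nabla c_0^M)$ in the interface condition.
\end{remark}

\begin{remark}[Limit of accuracy]\rm
If $\sigma_h>0$ for some $h$, then every deterministic family $u_\eps$ satisfies
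\[
\liminf_{\eps\to0}\ \eps^{-(n-1)}\,\E\|c_\eps-u_\eps\|_{2,T}^2\ge\sigma_h^2/\|h\|_{2,T}^2>0 .
\]
This occurs for every $\gamma$. Take, for instance, a deterministic $a$ and $g=\omega_{\lfloor\y\rfloor}-c$ with bounded, non-constant real $\omega_z$. Then $\sigma_h^2=\operatorname{Var}(\omega_0)\int_\Sigma(\int_0^T\!\int_Zv_0^M)^2d\x$, which is positive for $h=1$ by the maximum principle. Hence the first rate in Theorem \ref{thm:error} is optimal for $n=2$, $\gamma\le\frac12$, and optimal up to the logarithmic factor for $n=3$, $\gamma\le0$.
\end{remark}

\subsection{A gradient estimate uniform in the contrast}

For $u\in V$ let $\cD u$ be the function on $\Sigma$ which on each cube $Q=\eps(z+[0,1)^d)$ equals
\[
\cD u=\Big(\theta\fint_{Q\times(-1,1)}|\nab u^M|^2\Big)^{1/2}.
\]
The energy controls only its $L^2$-norm.

\begin{theorem}\label{thm:grad}
Assume (A1) and (A2), and let $2\le p<\infty$. There is a random variable $K$, all of whose moments are bounded uniformly in $\eps$ and $\gamma\in[-1,1]$, such that for every $\omega$
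\[
\|\cD\cR_\eps F\|_p\le K\|F\|_{4p}\qquad\text{for all }F\in L^{4p}(\Omega).
\]
\end{theorem}

\section{The zeroth order macroscopic models}\label{sec:macro}

Put $\langle\psi\rangle=\E\int_Z\psi\,dy$. Let $\mathcal L^2$ be the space of stationary fields with $\langle\psi^2\rangle<\infty$, let $\cH^1$ be the subspace of those with $\nabla\psi\in(\mathcal L^2)^n$, and let $\mathcal P$ be the closure of $\nabla\cH^1$ in $(\mathcal L^2)^n$. Local fields are dense in $\cH^1$. Indeed, if $\sum_z\chi(\y-z)=1$ is a smooth partition of unity, then
\begin{equation}\label{localize}
\sum_z\chi(\y-z)\,\E\big[\psi\,\big|\,\omega_{z'},\ |z'-z|\le k\big]\to\psi\quad\text{in }\cH^1\text{ as }k\to\infty .
\end{equation}
This approximation preserves deterministic traces on $s=\pm1$. By the Lax--Milgram lemma there are unique $\Phi_1,\dots,\Phi_d\in\mathcal P$ with
\begin{equation}\label{cell}
\langle a(e_i+\Phi_i)\cdot\Phi\rangle=0\quad\text{for all }\Phi\in\mathcal P .
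\end{equation}
We define $A^*_{ij}=\frac12\langle a(e_i+\Phi_i)\cdot e_j\rangle$ for $i,j\le d$, and $\bar g(c)=\frac12\langle g(\cdot,c)\rangle$. The matrix $A^*$ is symmetric, and $A^*\ge\lambda$ because the tangential components of $\Phi_i$ have mean zero.

\medskip\noindent\textbf{High and moderate diffusivity.}
For a parameter $\ell\in[0,1]$, the function $c=c_{0,\ell}$ solves the bulk equations of \eqref{micro}, with the same initial and outer boundary conditions, and
\begin{equation}\label{macro}
c^+=c^-=c^M,\qquad 2\partial_tc^M-2\ell\,\nabla\cdot(A^*\nabla c^M)+\sum_\pm D^\pm\nabla c^\pm\cdot\nu^\pm=2\bar g(c^M)\quad\text{on }\Sigma .
\end{equation}
Here $\nu^\pm$ is the outer normal of $\Omega^\pm$, and $c^M$ is extended to $\Omega^M$ independently of $s$. We put $c_0=c_{0,1}$ for $\gamma=-1$ and $c_0=c_{0,0}$ for $|\gamma|<1$. The choice $\ell=\eps^{1+\gamma}$ in Theorem \ref{thm:error} is the one proposed in \cite{GJN}.

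\medskip\noindent\textbf{Low diffusivity.}
For $\gamma=1$, the function $c_0$ solves the random version of the model of \cite{NJ}. Now $c_0^M(t,\x,\cdot)\in\cH^1$, and \eqref{macro} is replaced by
\begin{gather*}
\partial_tc_0^M-\nabla_y\cdot(a\nabla_yc_0^M)=g(y,c_0^M)\ \text{ in }Z_\infty,\qquad c_0^M|_{s=\pm1}=c_0^\pm|_\Sigma,\\
D^\pm\nabla c_0^\pm\cdot e_n|_\Sigma=\E\int_{[0,1)^d}a\nabla_yc_0^M\cdot e_n|_{s=\pm1}\,d\y .
\end{gather*}

\noindent\textbf{Common weak formulation.}
Let $\cX=L^2(\Omega^+)\times L^2(\Sigma;\mathcal L^2)\times L^2(\Omega^-)$. The space $V_0$ consists of all $u\in\cX$ with $u^\pm\in H^1(\Omega^\pm)$ that satisfy the following condition, and $\Gamma u$ is defined alongside:
\[
\begin{array}{lll}
\gamma=-1:& u^M=u^\pm|_\Sigma\in H^1(\Sigma),&\Gamma u=(e_i+\Phi_i)\partial_iu^M,\\[2pt]
|\gamma|<1:& u^M=u^\pm|_\Sigma,&\Gamma u=0,\\[2pt]
\gamma=1:& u^M\in L^2(\Sigma;\cH^1),\ \ u^M|_{s=\pm1}=u^\pm|_\Sigma,\quad&\Gamma u=\nabla_yu^M .
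\end{array}
\]
The form $\cE_0(u,\varphi)=\sum_\pm\int_{\Omega^\pm}D^\pm\nabla u\cdot\nabla\varphi+\int_\Sigma\langle a\Gamma u\cdot\Gamma\varphi\rangle$ is closed on $V_0$. Let $G(u)=(f^+(u^+),g(y,u^M),f^-(u^-))$, and let $G'$ be its pointwise derivative. Then $c_0$ and the adjoint solution $v_0$ are the unique functions in $L^2(0,T;V_0)\cap H^1(0,T;\cX)$ such that, for all $\varphi\in V_0$,
\begin{align*}
(\partial_tc_0,\varphi)_\cX+\cE_0(c_0,\varphi)&=(G(c_0),\varphi)_\cX,&c_0(0)&=c^0,\\
-(\partial_tv_0,\varphi)_\cX+\cE_0(v_0,\varphi)&=(G'(c_0)v_0+h,\varphi)_\cX,&v_0(T)&=0 .
\end{align*}
For $F\in\cX$ we define $u=\cR_0F\in V_0$ by $\cE_0(u,\varphi)+(u,\varphi)_\cX=(F,\varphi)_\cX$.

We also need the resolvent of \eqref{macro}. For $F\in L^2(\Omega)$, let $U=\cR^\ell F$ solve $U^\pm-\nabla\cdot(D^\pm\nabla U^\pm)=F^\pm$, with zero flux at $x_n=\pm H$, with $U^\pm|_\Sigma=U^M$, and with
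\begin{equation}\label{interface}
2U^M-2\ell\,\nabla\cdot(A^*\nabla U^M)+j^++j^-=\int_{-1}^1F^Mds,\qquad j^\pm=D^\pm\nabla U^\pm\cdot\nu^\pm|_\Sigma .
\end{equation}
Let $E^\pm\psi$ solve the same bulk problem with $F^\pm=0$ and trace $\psi$ on $\Sigma$, and put $\Lambda^\pm\psi=D^\pm\nabla E^\pm\psi\cdot\nu^\pm|_\Sigma$.

\begin{proposition}\label{prop:reg}
For $2\le p<\infty$, uniformly in $\ell\in[0,1]$,
\[
\|U^M\|_{W^{1,p}(\Sigma)}+\ell\|\nabla^2U^M\|_p+\|j^\pm\|_p\le C\|F\|_p .
\]
Moreover $\|E^\pm\psi(\cdot,x_n)\|_p\le\|\psi\|_p$ for every $x_n$, and
\[
\|\Lambda^\pm\psi\|_p\le C\|\psi\|_{W^{1,p}(\Sigma)},\qquad \|(1-\Delta)^{-1}\Lambda^\pm\psi\|_{W^{1,p}(\Sigma)}\le C\|\psi\|_p .
\]
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Corrector terms}\label{sec:corr}

\noindent\textbf{Cell problems for the random layer.}
In this section $a=a(\cdot,\oN)$. For $i\le d$ let $\phi_i$ be the $N$-periodic solution with mean zero of
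\[
\nabla\cdot q_i=0\ \text{ in }Z_\infty,\qquad q_i\cdot e_n=0\ \text{ on }s=\pm1,\qquad q_i=a(e_i+\nabla\phi_i).
\]
We reflect at $s=1$, extending $\phi_i$ evenly and changing the sign of the entries $a_{jn}=a_{nj}$, $j\le d$. Then $\nabla\cdot q_i=0$ on the torus $\Y=(\R/N\Z)^d\times\R/4\Z$. The last component of $q_i$ is odd and the others are even. The law of $(a,\phi_i)$ is invariant under integer shifts in $\y$.

We use the following moment inequality \cite[Theorem 2]{BBLM}. For a function $\Theta$ of $(\omega_z)_{z\in I_N}$ and $m\ge2$,
\begin{equation}\label{ES}
\|\Theta-\E\Theta\|_{(m)}\le C_m\Big\|\Big(\sum_{z\in I_N}|\Theta(\omega)-\Theta(\omega^z)|^2\Big)^{1/2}\Big\|_{(m)} .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $m<\infty$. Then $\|\sup_Z|\nabla\phi_i|\|_{(m)}\le C$. If $k\in L^2(\Y)^n$ is deterministic and $\Theta=\int_\Y k\cdot\nabla\phi_i$ or $\Theta=\int_\Y k\cdot q_i$, then $\|\Theta-\E\Theta\|_{(m)}\le C\|k\|_2$.
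\end{lemma}
\begin{proof}
We drop the index $i$ on $\phi$, put $u=y_i+\phi$, and may take $m$ large.

\emph{Step 1 (Meyers' argument).} There is $p_0>2$ such that, for $2\le p\le p_0$ and every random field $X$, the solution of $\nabla\cdot(a\nabla v)=\nabla\cdot X$ on $\Y$ satisfies
\begin{equation}\label{meyers}
\int_\Y\|\nabla v(y)\|_{(p)}^2\,dy\le C\int_\Y\|X(y)\|_{(p)}^2\,dy .
\end{equation}
Indeed, the projection $\Pi=\nabla\Delta^{-1}\nabla\cdot$ has norm one on $L^2(\Y;L^2(\PP))$. It is bounded on $L^2(\Y;L^4(\PP))$ uniformly in $N$, by Mikhlin's theorem for UMD spaces and transference \cite[Chapter 5]{HNVW}. By interpolation its norm on $L^2(\Y;L^p(\PP))$ tends to one as $p\downarrow2$. Since $\nabla v=\Pi(\lambda X+(1-\lambda a)\nabla v)$ and $|1-\lambda a|\le1-\lambda^2$, a Neumann series gives \eqref{meyers}.

\emph{Step 2 (Sensitivity).} Let $B_z\subset\Y$ be the union of $z+Z_{R_0}$ and its reflection, and put $b_z=\int_{B_z}|\nabla u|^2$. Let $\tilde a,\tilde u$ belong to $\omega^z$. The energy estimate for $u-\tilde u$ gives $\int_{B_z}|\nabla\tilde u|^2\le Cb_z$. For $\Theta=\int k\cdot\nabla\phi$, take $v$ from Step 1 with $X=k$. Then
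\[
\Theta(\omega)-\Theta(\omega^z)=\int_\Y a\nabla v\cdot\nabla(u-\tilde u)=\int_{B_z}(\tilde a-a)\nabla\tilde u\cdot\nabla v .
\]
For the flux, take $X=ak$; the additional term $\int_{B_z}k\cdot(a-\tilde a)\nabla\tilde u$ appears. In both cases the sum in \eqref{ES} is at most $CS$, where $S=\sum_zb_z\int_{B_z}(|k|^2+|\nabla v|^2)$. Let $p=2m/(m-1)\le p_0$, and let $\xi$ be a random variable with $\|\xi\|_{(p)}=1$. H\"older's inequality and \eqref{meyers}, applied to $\xi v$, give $\E[\xi^2S]\le C\|b_0\|_{(m)}\|k\|_2^2$. The supremum over $\xi$ is $\|S\|_{(m)}$. Hence
\begin{equation}\label{sens}
\|\Theta-\E\Theta\|_{(2m)}^2\le C\|b_0\|_{(m)}\|k\|_2^2 .
\end{equation}

\emph{Step 3 (Absorption).} We view $u$ as a solution in $\R^n$. For $R\in4\mathbb N$ put $Q_R=(-R,R)^n$ and $M(R)=\|\fint_{Q_R}|\nabla u|^2\|_{(m)}$. Shift invariance gives $M(4R)\le M(R)$. Let $\phi_\rho(y)$ be the average of $\phi$ over $y+Q_\rho$, where $\rho=tR$ and $t\le1$. By the inequalities of Caccioppoli and Poincar\'e,
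\[
\fint_{Q_R}|\nabla u|^2\le C+\frac C{R^2}\inf_{c\in\R}\fint_{Q_{2R}}|\phi-c|^2\le C+Ct^2\fint_{Q_{4R}}|\nabla u|^2+C\fint_{Q_{2R}}|\nabla\phi_\rho|^2 .
\]
We take moments and fix $t$ so small that the middle term is absorbed. For $4\le\rho\le N/2$, each component of $\nabla\phi_\rho(y)$ has the form $\int k\cdot\nabla\phi$ with $\|k\|_2^2\le C\rho^{-d}$. Its mean is bounded by the energy estimate. So \eqref{sens} gives $M(R)\le C+CR^{-d}\|b_0\|_{(m)}$.

Meyers' reverse H\"older inequality bounds the $L^{p_1}$-average of $\nabla u$ over $Q_{R/2}$ by its $L^2$-average over $Q_R$, for some $p_1>2$. As $u$ is periodic in $s$, this yields $b_0\le CR^{2d/p_1}\fint_{Q_R}|\nabla u|^2$ for large $R$. Therefore
\[
\|b_0\|_{(m)}\le CR^{2d/p_1}+CR^{2d/p_1-d}\|b_0\|_{(m)} .
\]
Since $b_0\le CN^d$, we can absorb the last term for a large $R$ independent of $N$. If $N<2tR$, the bound $b_0\le CN^d$ suffices. Thus $\|b_0\|_{(m)}\le C$. The claims follow from \eqref{sens} and the local Schauder estimate for the conormal problem in $Z_\infty$.
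\end{proof}

\noindent\textbf{Correctors with a cut-off.}
For $1\le L\le N$ we use the heat semigroup on $\Y$ to define
\[
\phi_i^L=\phi_i-e^{L^2\Delta}\phi_i,\qquad
(\beta_i^L)_{jk}=-\int_0^{L^2}e^{t\Delta}(\partial_kq_{ij}-\partial_jq_{ik})\,dt,
\]
and $r_i^L=e^{L^2\Delta}q_i-A^*e_i-a\,e^{L^2\Delta}\nabla\phi_i$. Since $q_i$ is divergence free, the row-wise divergence of $\beta_i^L$ is $q_i-e^{L^2\Delta}q_i$. Hence
\begin{equation}\label{flux}
a(e_i+\nabla\phi_i^L)=A^*e_i+\nabla\cdot\beta_i^L+r_i^L .
\end{equation}
The matrix $\beta_i^L$ is skew-symmetric. Its entries $(\beta_i^L)_{jn}$ are odd, so they vanish on $s=\pm1$.

\begin{lemma}\label{lem:corr}
The random variables
\[
Y_z=1+\max_i\sup_{z+Z}\Big(|\nabla\phi_i^L|+\frac{|\phi_i^L|+|\beta_i^L|+L|r_i^L|}{\mu(L)}\Big)
\]
satisfy $\|Y_z\|_{(m)}\le C$ for every $m<\infty$, uniformly in $1\le L\le N$. If $L=N\to\infty$, then $\nabla\phi_i^L\to\Phi_i$ in $L^2(Z\times\PP)$.
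\end{lemma}
\begin{proof}
\emph{Step 1 (Bounds).} Up to signs, the components of $\phi_i^L$ and $\beta_i^L$ are sums of convolutions of components of $\nabla\phi_i$ and $q_i$ with $k_L=\int_0^{L^2}\nabla p_t\,dt$, where $p_t$ is the heat kernel of $\Y$. The kernel $k_1$ is integrable with Gaussian tails. Its contribution is bounded by the first part of Lemma \ref{lem:moments}. The symbol of $k_L-k_1$ vanishes at zero and is at most $e^{-|\xi|^2}\min(|\xi|^{-1},L)$. Plancherel's identity therefore gives, for every $j\ge0$,
\[
\|\nabla^j(k_L-k_1)\|_2\le C\mu(L),\qquad\text{and likewise}\qquad\|\nabla^jp_{L^2}\|_2\le CL^{-d/2} .
\]
The second part of Lemma \ref{lem:moments} and Sobolev's embedding bound the suprema over $Z$ of the centred convolutions. The means $\E\nabla\phi_i$ and $\E q_i$ are bounded and $1$-periodic in $\y$. Under $e^{t\Delta}$ they converge exponentially, with all derivatives, to their averages $0$ and $A_Ne_i$, where $(A_N)_{ij}=\frac12\langle q_i\cdot e_j\rangle$. Since $L^{-d/2}\le C\mu(L)/L$, this proves the moment bound with $A_N$ in place of $A^*$. It also gives
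\begin{equation}\label{low}
\big\|\sup_Z|\nabla\phi_i-\nabla\phi_i^L|\big\|_{(m)}\le CL^{-d/2}.
\end{equation}

\emph{Step 2 (Convergence).} Along a subsequence $N\to\infty$, the fields $\nabla\phi_i$, and $\phi_i^L$ for each fixed integer $L$, converge weakly in $L^2(Z_R\times\PP)$ for all $R$. Testing with functions of finitely many $\omega_z$ shows that the limits are stationary. The limits of $\phi_i^L$ belong to $\cH^1$, so by \eqref{low} the limit of $\nabla\phi_i$ belongs to $\mathcal P$. For local $\psi\in\cH^1$ and large $N$ we have $\langle q_i\cdot\nabla\psi\rangle=0$. So this limit solves \eqref{cell} and equals $\Phi_i$. In particular $A_N\to A^*$. For each $i$ we have $\langle q_i\cdot(e_i+\nabla\phi_i)\rangle=\langle q_i\cdot e_i\rangle$, so the energies converge and the convergence is strong. By \eqref{low} it carries over to $\nabla\phi_i^L$ with $L=N$.

\emph{Step 3 (Rate for $A_N$).} Let $N\le N'\le2N$ and $R=\lfloor N/8\rfloor$. The coefficients for $N$ and $N'$ agree in $Z_{2R}$. The difference of the two correctors therefore solves the homogeneous conormal problem there. By Step 1 with $L=N$, by \eqref{low} and by Poincar\'e's inequality, both correctors have mean square oscillation at most $C\mu(N)^2$ on $Z_{2R}$, in expectation. Caccioppoli's inequality bounds the expected mean square of the gradient of their difference on $Z_R$ by $C\mu(N)^2/N^2$. Averaging the fluxes over $Z_R$ gives $|A_N-A_{N'}|\le C\mu(N)/N$. Dyadic summation yields $|A_N-A^*|\le C\mu(N)/N\le C\mu(L)/L$.
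\end{proof}

\noindent\textbf{Choice of the cut-off and continuation into the bulk.}
If $\kappa\ge1$ we take $L=\kappa$. If $\kappa<1$ we use the \emph{trivial correctors} $\phi_i^L=0$, $\beta_i^L=0$, $r_i^L=(a-A^*)e_i$, which also satisfy \eqref{flux}, and put $Y_z=1$. We regard $Y$ as a piecewise constant function on $\Sigma$ and set $\mu_\kappa=\mu(\max(\kappa,1))$. For a function $U$ with $U^M\in H^2(\Sigma)$ we define $w=w[U]\in V$ by
\[
w^M=\eps\,\phi_i^L\,\partial_iU^M,\qquad w^\pm=E^\pm\big(w^M(\cdot,\pm1)\big).
\]
In the layer,
\begin{equation}\label{gradapp}
\sqrt\theta\,\nab(U+w)=\sqrt\ell\,(e_i+\nabla\phi_i^L)\,\partial_iU^M+\theta^{-1/2}\phi_i^L\,\ell\,\nabla\partial_iU^M .
\end{equation}
Since $\mu(r)\le C\sqrt r$, we always have
\begin{equation}\label{small}
\theta^{-1/2}\mu_\kappa\le C(\eps+\theta^{-1})^{1/2}.
\end{equation}

\section{Error estimates}\label{sec:error}

We first treat the resolvent problem. For $F\in L^2(\Omega)$ we write
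\[
U=\cR^\ell F,\qquad w=w[U],\qquad \zeta=\cR_\eps F-U-w,\qquad W=|\nabla U^M|+\ell|\nabla^2U^M| .
\]
The residual of $U+w$ can be represented entirely inside the layer.

\begin{lemma}\label{lem:res}
There are $J$ and $J_0$ such that
\begin{equation}\label{res}
\cB_\eps(\zeta,\varphi)=\int_{\Omega^M}(J\cdot\nab\varphi+J_0\varphi)\qquad\text{for all }\varphi\in V,
\end{equation}
and, for $2\le p<\infty$,
\begin{equation}\label{Np}
\cN_p:=\|J\|_p+\frac{\|J_0\|_p+\|w\|_p}\eps\le C\big(\|F\|_p+\mu_\kappa\|YW\|_p\big)\le C\mu_\kappa\|Y\|_{2p}\|F\|_{2p}.
\end{equation}
Furthermore
\begin{gather}
\cB_\eps(\zeta,\zeta)^{1/2}\le C\theta^{-1/2}\cN_2,\label{energy}\\
\|\nab\cR_\eps F\|_{L^2(\Omega^M)}\le C(\eps+\theta^{-1})\|F\|_2,\label{rellich}\\
\|\cR_\eps F-\cR^\ell F\|_2\le C(\eps+\theta^{-1})\cN_2.\label{L2}
\end{gather}
\end{lemma}
\begin{proof}
Put $k^\pm=\Lambda^\pm(w^M(\cdot,\pm1))$. The bulk equations for $U$ and $w$ give
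\[
\cB_\eps(\zeta,\varphi)=\int_{\Omega^M}(F-U-w)\varphi-\sum_\pm\int_\Sigma(j^\pm+k^\pm)\varphi^M(\cdot,\pm1)-\theta\int_{\Omega^M}a\nab(U+w)\cdot\nab\varphi .
\]
We insert \eqref{gradapp} and \eqref{flux}. Skew-symmetry and $(\beta_i^L)_{jn}=0$ on the faces imply
\[
\int_{\Omega^M}\partial_iU^M\,(\nabla\cdot\beta_i^L)\cdot\nab\varphi=-\eps\int_{\Omega^M}\beta_i^L\nabla\partial_iU^M\cdot\nab\varphi,
\]
first for smooth $\varphi$ and then by density. So the last term, with its sign, equals
\[
\int_{\Omega^M}\big(\ell\,\nabla\cdot(A^*\nabla U^M)\varphi+J_1\cdot\nab\varphi\big),\qquad
J_1=-\ell(a\phi_i^L-\beta_i^L)\nabla\partial_iU^M-\kappa\,r_i^L\partial_iU^M .
\]
By the choice of $L$ we have $|J_1|\le C\mu_\kappa YW$.

Next let $B=F^M-U^M+\ell\,\nabla\cdot(A^*\nabla U^M)$. By \eqref{interface}, $\int_{-1}^1B\,ds=j^++j^-$. Hence $J_2=j^--\int_{-1}^sB$ satisfies
\[
\int_{\Omega^M}B\varphi-\sum_\pm\int_\Sigma j^\pm\varphi^M(\cdot,\pm1)=\int_{\Omega^M}J_2\,\partial_s\varphi,
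\]
and $\|J_2\|_p\le C\|F\|_p$ by Proposition \ref{prop:reg}.

Finally, with $k_0^\pm=(1-\Delta)^{-1}k^\pm$,
\[
\int_\Sigma k^\pm\varphi^M(\cdot,\pm1)=\frac12\int_{\Omega^M}\Big((s\pm1)k^\pm\partial_s\varphi+\frac1\eps\nabla k_0^\pm\cdot\nab\varphi+k_0^\pm\varphi\Big).
\]
These terms occur only for $\kappa\ge1$, that is, for $\eps\le\ell$. Then the traces of $w^M$ on the faces have $L^p$-norm at most $C\eps\mu_\kappa\|YW\|_p$ and $W^{1,p}$-norm at most $C\mu_\kappa\|YW\|_p$. Proposition \ref{prop:reg} gives
\[
\|k^\pm\|_p+\eps^{-1}\|k_0^\pm\|_{W^{1,p}(\Sigma)}+\eps^{-1}\|w\|_p\le C\mu_\kappa\|YW\|_p .
\]
This proves \eqref{res} and \eqref{Np}, with $J_0=-w^M-\frac12(k_0^++k_0^-)$.

Taking $\varphi=\zeta$ and using $\eps\le\theta^{-1/2}$ gives \eqref{energy}. The computation above can also be made with the trivial correctors, whatever the value of $\kappa$. Then $w=J_0=0$ and $\|J\|_2\le C(1+\kappa)\|F\|_2$. Hence $\|\nab(\cR_\eps F-U)\|_2\le C\theta^{-1}(1+\kappa)\|F\|_2$, and \eqref{rellich} follows. Lastly, take $\varphi=\cR_\eps\zeta$ in \eqref{res}. The left-hand side is $\|\zeta\|_2^2$, and \eqref{rellich} yields \eqref{L2}.
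\end{proof}

\subsection{The gradient estimate}

For $u\in V$ we define a lifting of the bulk values into the layer by
\begin{equation}\label{lift}
\hat u(\x,s)=\sum_\pm\frac{1\pm s}2\,u^\pm\Big(\x,\pm\eps\frac{1\mp s}2\Big).
\end{equation}
The function $u^M-\hat u$ vanishes on both faces.

\begin{lemma}\label{lem:Lp}
For $2\le p<\infty$ we have $\|\cD\zeta\|_p\le C\cN_p$.
\end{lemma}
\begin{proof}
\emph{Step 1 ($L^p$-estimate).} We test \eqref{res} with $\min(|\zeta|,k)^{p-2}\zeta$, apply the inequalities of Young and H\"older, and let $k\to\infty$. This gives
\[
\theta\int_{\Omega^M}\big|\nab|\zeta|^{p/2}\big|^2+\|\zeta\|_p^p\le C\big(\theta^{-1/2}\|J\|_p+\|J_0\|_p\big)^p\le C\theta^{-p/2}\cN_p^p .
\]
As $\theta\ge1$, the one-dimensional trace inequality in $s$ for $|\zeta|^{p/2}$ gives the same bound for $\|\zeta^M(\cdot,\pm1)\|_p^p$. By \eqref{res}, $\zeta^\pm=E^\pm(\zeta^M(\cdot,\pm1))$. Hence Proposition \ref{prop:reg} yields
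\begin{equation}\label{zetap}
\|\zeta^M\|_p+\sup_{x_n}\|\zeta^\pm(\cdot,x_n)\|_p\le C\theta^{-1/2}\cN_p .
\end{equation}

\emph{Step 2 (Caccioppoli inequality).} We pass to the variable $y$, centred at a given cell, also in the bulk, and put $Z_r^\pm=[-r,r)^d\times\{0<\pm y_n<r\}$. After division by $\theta\eps^d$, equation \eqref{res} reads
\[
\int_{\rm layer}\Big(a\nabla\zeta\cdot\nabla\varphi+\frac{\zeta\varphi}\theta\Big)+\frac1\kappa\int_{\rm bulk}\big(D^\pm\nabla\zeta\cdot\nabla\varphi+\eps^2\zeta\varphi\big)=\frac1\theta\int_{\rm layer}(J\cdot\nabla\varphi+J_0\varphi).
\]
We claim that
\begin{equation}\label{cacc}
\int_{Z_1}|\nabla\zeta|^2\le CI,\qquad I=\int_{Z_3}\Big(\zeta^2+\frac{|J|^2+J_0^2}{\theta^2}\Big)+\sum_\pm\int_{Z_3^\pm}\zeta^2 .
\end{equation}
Testing with $\chi^2\zeta$, where $\chi$ is a cut-off function, gives
\[
\int_{Z_2}|\nabla\zeta|^2+\frac1\kappa\sum_\pm\int_{Z_2^\pm}|\nabla\zeta|^2\le C\Big(1+\frac1\kappa\Big)I .
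\]
This proves \eqref{cacc} for $\kappa\ge1$. For $\kappa<1$ it bounds the bulk gradient by $CI$, so that $\|\hat\zeta\|_{H^1(Z_2)}^2\le CI$. We then test with $\chi^2(\zeta-\hat\zeta)$ in the layer and zero in the bulk, where $\chi(\y)$ equals one on $Z_1$ and is supported in $Z_2$. No term with $\kappa^{-1}$ appears, and \eqref{cacc} follows.

On the given cell we thus have $(\cD\zeta)^2\le C\theta I$. We raise this to the power $p/2$, apply Jensen's inequality, sum over the cells and use \eqref{zetap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Let $K=C\|Y\|_{4p}$. Its moments are bounded by Lemma \ref{lem:corr}. From \eqref{gradapp}, \eqref{small} and Proposition \ref{prop:reg} we get $\|\cD(U+w)\|_p\le C\|YW\|_p\le K\|F\|_{4p}$. Interpolation between \eqref{energy} and Lemma \ref{lem:Lp} gives, with $\vartheta=1/(p-1)$,
\[
\|\cD\zeta\|_p\le\|\cD\zeta\|_2^\vartheta\,\|\cD\zeta\|_{2p}^{1-\vartheta}\le C\theta^{-\vartheta/2}\cN_{2p}\le\theta^{-\vartheta/2}\mu_\kappa K\|F\|_{4p}.
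\]
Since $\kappa\le\theta$, the factor $\theta^{-\vartheta/2}\mu_\kappa$ is bounded unless $d=1$ and $\kappa>1$. In that case $\theta^{-1/2}\mu_\kappa=\sqrt\eps$. As $\cD\zeta$ is constant on intervals of length $\eps$, estimate \eqref{energy} then gives $\|\cD\zeta\|_\infty\le\eps^{-1/2}\|\cD\zeta\|_2\le K\|F\|_{4p}$.
\end{proof}

\subsection{Error estimates for the nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Write $\bar c=c_{0,\ell}$ and $\bar G(u)=(f^+(u^+),\bar g(u^M),f^-(u^-))$. Then $\bar c=\cR^\ell F$ with the deterministic function $F=\bar G(\bar c)+\bar c-\partial_t\bar c$. As in Proposition \ref{prop:apriori}, $\|\bar c\|_\infty+\|F\|_{2,T}\le C$. Since $W$ is deterministic, \eqref{Np} and Lemma \ref{lem:corr} give
\begin{equation}\label{N2}
\E\int_0^T\cN_2^2\,dt\le C\mu(N)^2 .
\end{equation}

\emph{Step 1 (The reaction term).} Let $\eta=G_\eps(\bar c)-\bar G(\bar c)$, which vanishes in the bulk, and let $\bar\eta=\int_{-1}^1\eta\,ds$. The field $\bar\eta-\E\bar\eta$ is bounded and has range of dependence $C\eps$. Each of its Fourier coefficients therefore has variance at most $C\eps^d$, and
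\[
\E\|\bar\eta-\E\bar\eta\|_{H^{-1}(\Sigma)}^2\le C\eps^d\sum_{|k|\le N}\frac1{1+|k|^2}+C\eps^2\le C\eps^2\mu(N)^2 .
\]
In $\E\bar\eta$ we replace $\bar c^M$ by its cell averages, at the cost $C\eps\|\nabla\bar c^M\|_2$ in $L^2$. What remains has mean zero on every cell, so its $H^{-1}$-norm is at most $C\eps$. With Proposition \ref{prop:reg} we obtain
\begin{equation}\label{eta}
\E\int_0^T\|\bar\eta\|_{H^{-1}(\Sigma)}^2dt\le C\eps^2\mu(N)^2 .
\end{equation}
Splitting $\varphi^M$ into its average in $s$ and the remainder gives
\begin{equation}\label{etaphi}
|(\eta,\varphi)|\le C\big(\|\bar\eta\|_{H^{-1}(\Sigma)}+\eps\big)\big(\|\varphi^M\|_2+\eps^{-1}\|\nab\varphi^M\|_2\big).
\end{equation}
We deduce that
\begin{equation}\label{Reta}
\|\cR_\eps\eta\|_2\le C\big(\|\bar\eta\|_{H^{-1}(\Sigma)}+\eps+\theta^{-1}\big).
\end{equation}
For $\kappa\ge1$ this follows by duality from \eqref{etaphi} and \eqref{rellich}. For $\kappa<1$ we apply \eqref{L2} to $\eta$, with $Y=1$, and use $\|\cR^\ell\eta\|_2\le C\|\bar\eta\|_{H^{-1}(\Sigma)}$, which is dual to Proposition \ref{prop:reg}.

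\emph{Step 2 ($L^2$-estimate).} Let $\delta=c_\eps-\bar c$, and write $G_\eps(c_\eps)-G_\eps(\bar c)=b\delta$ with $|b|\le C$. Let $-\partial_tv+\cA v-bv=\delta$ and $v(T)=0$. Integration by parts gives
\[
\|\delta\|_{2,T}^2=\int_0^T\big[(F+\eta,v)-(\bar c,(\cA+1)v)\big]dt=\int_0^T\big(\cR_\eps F-\cR^\ell F+\cR_\eps\eta,\,(\cA+1)v\big)dt .
\]
By Proposition \ref{prop:apriori}, $\|(\cA+1)v\|_{2,T}\le C\|\delta\|_{2,T}$. Now use \eqref{L2}, \eqref{Reta} and \eqref{eta}. If $\kappa\ge1$, then $\theta^{-1}\le\eps$ and we apply \eqref{N2}. If $\kappa<1$, then $\cN_2\le C\|F\|_2$. Since $\theta^{-1}=\eps^{1-\gamma}$, the first assertion follows.

\emph{Step 3 ($H^1$-estimate).} Let $\gamma=-1$, so that $\theta=\eps^{-2}$. By \eqref{res}, $\zeta_\eps=\delta-w$ satisfies
\[
(\partial_t\zeta_\eps,\varphi)+\cB_\eps(\zeta_\eps,\varphi)=\big(\eta+(b+1)(\zeta_\eps+w)-\partial_tw,\varphi\big)+\int_{\Omega^M}(J\cdot\nab\varphi+J_0\varphi).
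\]
We take $\varphi=\zeta_\eps$ and apply \eqref{etaphi} and Gronwall's lemma:
\[
\int_0^T\cB_\eps(\zeta_\eps,\zeta_\eps)\,dt\le C\|w(0)\|_2^2+C\int_0^T\big(\eps^2+\eps^2\cN_2^2+\|\bar\eta\|_{H^{-1}(\Sigma)}^2+\|\partial_tw\|_2^2\big)dt .
\]
Here $\|w(0)\|_2\le C\eps\mu(N)\|Y\nabla c^{0,M}\|_2$ and $\|\partial_tw\|_2\le C\eps\mu(N)\|Y\nabla\partial_tc_0^M\|_2$. We take expectations and use \eqref{N2} and \eqref{eta}. The form $\cB_\eps$ is equivalent to the squared norm in the theorem.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

From now on (A3)$'$ holds and $\|h\|_\infty\le1$. Let $v_\eps$ solve the adjoint problem
\[
-\partial_tv_\eps+\cA v_\eps=G_\eps'(c_\eps)v_\eps+h,\qquad v_\eps(T)=0 .
\]
It is bounded by Proposition \ref{prop:apriori}.

\begin{lemma}\label{lem:par}
For $2\le p<\infty$ there is $\alpha=\alpha(p)<1$ such that, for $0<t<T$,
\[
\big(\E\|\cD c_\eps(t)\|_p^p\big)^{1/p}\le Ct^{-\alpha},\qquad\big(\E\|\cD v_\eps(t)\|_p^p\big)^{1/p}\le C .
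\]
\end{lemma}
\begin{proof}
On $L^q$, $1<q<\infty$, a symmetric Markov semigroup extends to an analytic contraction semigroup in a sector that depends only on $q$ \cite[Chapter III]{Stein}. Hence $\|\cA P_tF\|_q\le Ct^{-1}\|F\|_q$. Theorem \ref{thm:grad}, applied to $P_tF=\cR_\eps(\cA+1)P_tF$, gives $\|\cD P_tF\|_{2p}\le CKt^{-1}\|F\|_\infty$. The spectral theorem gives $\|\cD P_tF\|_2\le Ct^{-1/2}\|F\|_\infty$. By interpolation, $\|\cD P_tF\|_p\le C(1+K)t^{-\alpha}\|F\|_\infty$ with $\alpha=1-\frac1{2(p-1)}$. This holds for all $F$ simultaneously, so it can be inserted into Duhamel's formula for $c_\eps$ and $v_\eps$.
\end{proof}

\subsection{Strong two-scale convergence}

In this subsection $\gamma$ is fixed. For a function $u$ on $\Omega^M$ that depends on $\oN$, we define its unfolding by
\[
\cT u(\x,y,\omega)=u\big(\eps z+\eps\y,s;\tau_{-z}\oN\big),\qquad z=\lfloor\x/\eps\rfloor,\quad y\in Z_\infty .
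\]
It is an isometry from $L^2(\Omega^M\times\PP)$ into $L^2(\Sigma\times Z\times\PP)$, and $\cT\nab=\nabla_y\cT$. On bounded sets of $y$ and for large $N$, it maps the coefficients to $a(y,\omega)$ and $g(y,\cdot,\omega)$. For $u\in\cX$ we write $u_\eps\to u$ if $\E\|u_\eps^\pm-u^\pm\|_2^2\to0$ and $\cT u_\eps^M\to u^M$ in $L^2(\Sigma\times Z\times\PP)$. If also $\sqrt\theta\,\cT\nab u_\eps^M\to\Gamma u$ in this space, we say that $u_\eps\to u$ \emph{with gradients}.

For $k\in\Z^d$ we have
\begin{equation}\label{cov}
\cT u(\x,y+k,\omega)=\cT u(\x+\eps k,y,\tau_k\oN).
\end{equation}
Approximating the limit by local fields that are continuous in $\x$, we see from \eqref{cov} that strong convergence on $Z$ implies strong convergence on every $Z_R$.

\begin{lemma}\label{lem:conv}
For $0<t<T$ we have $c_\eps(t)\to c_0(t)$ and $v_\eps(t)\to v_0(t)$ with gradients.
\end{lemma}
\begin{proof}
We first show that
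\begin{equation}\label{resconv}
F_\eps\to F\quad\text{implies}\quad u_\eps:=\cR_\eps F_\eps\to\cR_0F\ \text{ with gradients.}
\end{equation}
By the energy estimate it suffices to treat a dense class of $F$, with one sequence $F_\eps$ for each. We let $F_\eps^\pm=F^\pm$ be bounded. We let $F^M$ be a finite sum of products of a smooth function of $\x$ and a bounded local field, and $F_\eps^M$ its evaluation on $\Omega^M$. The argument for \eqref{eta}, interpolated with the $L^2$-bound, gives for such functions
\begin{equation}\label{lln}
\int_{-1}^1F_\eps^Mds\to\langle F^M\rangle\quad\text{in }L^2(\PP;H^{-1/2}(\Sigma)).
\end{equation}

\emph{Step 1 ($\gamma<1$).} Decompose $u_\eps=U+w+\zeta$ as in Section \ref{sec:error}. By \eqref{Np}, \eqref{energy} and \eqref{small}, the quantities $\|w\|_2$ and $\cB_\eps(\zeta,\zeta)^{1/2}$ tend to zero in $L^2(\PP)$. So does the $L^2$-norm of the last term in \eqref{gradapp}. Formula \eqref{symbol} and \eqref{lln} give $U\to\cR_0F$. If $\gamma>-1$, the first term in \eqref{gradapp} tends to zero because $\ell\to0$. If $\gamma=-1$, formula \eqref{symbol} also gives convergence of $\nabla U^M$ in $L^2(\Sigma\times\PP)$, and hence in $L^4$ by Proposition \ref{prop:reg}. By Lemma \ref{lem:corr}, the unfolding of the first term converges to $\Gamma\cR_0F$.

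\emph{Step 2 ($\gamma=1$).} Along a subsequence, $\E u_\eps^\pm\rightharpoonup u^\pm$ in $H^1(\Omega^\pm)$ and $\cT u_\eps^M\rightharpoonup u^M$ in $L^2(\Sigma\times\PP;H^1(Z_R))$ for all $R$. By \eqref{cov}, $u^M$ is stationary. The traces $u_\eps^\pm|_\Sigma$ are bounded in $L^2(\PP;H^{1/2}(\Sigma))$. Testing them with functions as in \eqref{lln} that do not depend on $s$ shows that $u^M|_{s=\pm1}=u^\pm|_\Sigma$. Thus $u\in V_0$.

By Fourier truncation and \eqref{localize}, the elements of $V_0$ that are trigonometric polynomials in $\x$ and local in the layer are dense. Their evaluations on $\Omega$ belong to $V$ and converge with gradients. Using them as test functions and taking expectations, we find $u=\cR_0F$. Moreover
\[
\E\,\cB_\eps(u_\eps,u_\eps)=\E(F_\eps,u_\eps)\to(F,u)_\cX=\cE_0(u,u)+\|u\|_\cX^2 .
\]
By weak lower semicontinuity, the variance of $u_\eps^\pm$ tends to zero and the weak limits are strong. This proves \eqref{resconv}.

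\emph{Step 3 (Evolution).} We have $P_t=\cR_\eps\pi_t(\cR_\eps)$, where $\pi_t(r)=r^{-1}e^{t-t/r}$ is continuous on $[0,1]$. Approximating $\pi_t$ uniformly by polynomials, we obtain from \eqref{resconv} that $F_\eps\to F$ implies $P_tF_\eps\to P_t^0F:=\cR_0\pi_t(\cR_0)F$ with gradients. The functions $c_0$ and $v_0$ satisfy Duhamel's formula with $P_t^0$. Also $u_\eps\to u$ implies $G_\eps(u_\eps)\to G(u)$. Hence every Picard iterate for $c_\eps$ converges to the corresponding iterate for $c_0$. The iteration converges uniformly in $\eps$, so $c_\eps(t)\to c_0(t)$. The bounded multipliers $G_\eps'(c_\eps)$ then converge to $G'(c_0)$, and the same argument applies to $v_\eps$. The gradients converge by one more use of Duhamel's formula, with a majorant of the form $C|t-t'|^{-1/2}$.
\end{proof}

\subsection{The influence of one cell}

Fix $z\in I_N$. Here a tilde means evaluation at $\omega^z$, and $\delta_z=c_\eps-\tilde c_\eps$. Let $B_{z,R}\subset\Omega^M$ be the set where $(\x/\eps,s)\in z+Z_R$. Subtracting the two weak formulations gives, for every solution $v$ of a backward problem with $v(T)=0$,
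\begin{equation}\label{diff}
\int_0^T(\delta_z,-\partial_tv+\cA v)\,dt=\int_0^T\Big[\theta\int_{B_{z,R_0}}(\tilde a-a)\nab\tilde c_\eps\cdot\nab v+\big(G_\eps(c_\eps)-\tilde G_\eps(\tilde c_\eps),v\big)\Big]dt .
\end{equation}
For a family of random variables we put $[X_z]_m=(\eps^d\sum_z\E|X_z|^m)^{1/m}$.

\begin{lemma}\label{lem:tail}
For every $m<\infty$ we have $\big[\eps^{-d}\|\delta_z\|_{2,T}^2\big]_m\le C$. For fixed $\gamma$,
\[
\lim_{R\to\infty}\limsup_{\eps\to0}\Big[\eps^{-d}\int_0^T\!\!\int_{\Omega\setminus B_{z,R}}\delta_z^2\Big]_2=0 .
\]
\end{lemma}
\begin{proof}
Let $m\ge3$, and let $k_z(t)$ be one plus the maximum of $\cD\tilde c_\eps(t)$ over the cells of $B_{z,R_0}$. Since $\tilde c_\eps$ and $c_\eps$ have the same law, Lemma \ref{lem:par} gives $[k_z(t)]_{2m}\le Ct^{-\alpha}$. Choose $r\in(1,2]$ with $r\alpha<1$. By Minkowski's inequality, $M_z=\|k_z\|_{L^r(0,T)}$ satisfies $[M_z]_{2m}\le C$.

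Write $G_\eps(c_\eps)-G_\eps(\tilde c_\eps)=b\delta_z$ with $|b|\le C$. For $\|\psi\|_{2,T}\le1$ let $-\partial_tv+\cA v-bv=\psi$ and $v(T)=0$. Put $n_z(v)^2=\int_{B_{z,R_0}}(\theta|\nab v|^2+v^2)$. From \eqref{diff},
\begin{equation}\label{dual}
\int_0^T(\delta_z,\psi)\,dt\le C\eps^{d/2}\int_0^Tk_z\,n_z(v)\,dt\le C\eps^{d/2}M_z\|n_z(v)\|_{L^{r'}(0,T)} .
\end{equation}
Proposition \ref{prop:apriori} gives $\sup_tn_z(v)\le C$, and the first claim follows.

For the second claim let $\psi$ vanish in $B_{z,R}$. We will show that $\int_0^Tn_z(v)^2dt\le\varrho$, where $\varrho\le C$ does not depend on $z$ or $\psi$ and tends to zero in probability as $\eps\to0$ and then $R\to\infty$. By \eqref{dual}, the quantity in brackets is then at most $CM_z^2\varrho^{2/r'}$, and H\"older's inequality completes the proof.

\emph{The case $\gamma<1$.} We write $v=\cR_\eps F$ with $\|F\|_{2,T}\le C$, and decompose $v=U+w+\zeta$. The integral of $u^2$ over a strip of width $C\eps$ in $\Sigma$ is at most $C\eps\|u\|_2\|u\|_{H^1(\Sigma)}$. So Proposition \ref{prop:reg} gives
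\[
\int_{B_{z,R_0}}\big(|U^M|^2+\ell|\nabla U^M|^2\big)\le C\eps\|F\|_2^2 .
\]
Together with \eqref{gradapp}, \eqref{small}, \eqref{Np} and \eqref{energy}, this yields
\[
n_z(v)^2\le C(\eps+\theta^{-1})\|Y\|_\infty^2\|F\|_2^2 .
\]
By Lemma \ref{lem:corr}, $\E\|Y\|_\infty^q\le C\eps^{-d}$ for every $q<\infty$. Hence $(\eps+\eps^{1-\gamma})\|Y\|_\infty^2\to0$ in probability.

\emph{The case $\gamma=1$.} Now $\theta=1$. The traces of $v^\pm$ on horizontal planes are bounded in $L^q(\Sigma)$, for some $q>2$, by $C\|v^\pm\|_{H^1}\le C$. So for some $\varsigma>0$ the lifting \eqref{lift} satisfies
\[
\|\hat v\|_{L^2(B_{z,R})}+\|\nab\hat v\|_{L^2(B_{z,R})}\le C(\eps R)^\varsigma .
\]
Let $\chi(\x)$ equal one on $B_{z,R_0}$ and vanish outside $B_{z,R}$, with $|\nab\chi|\le C/R$. We test the equation for $v$ with $\chi^2(v-\hat v)$ in the layer and zero in the bulk. The source $\psi$ does not contribute, and
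\[
-\frac12\frac d{dt}\|\chi v^M\|_2^2+\lambda\|\chi\nab v^M\|_2^2\le C\|\chi v^M\|_2^2+C\big(R^{-1}+(\eps R)^\varsigma\big)\big(1+\|\partial_tv\|_2\big).
\]
Gronwall's lemma and Proposition \ref{prop:apriori} give $\int_0^Tn_z(v)^2dt\le C(R^{-1}+(\eps R)^\varsigma)$.
\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\Theta=\int_0^T(c_\eps,h)\,dt$ and $\Delta_z=\eps^{-d}(\Theta(\omega)-\Theta(\omega^z))$.

\emph{Step 1 (Moments).} Identity \eqref{diff} with $v=v_\eps$ gives $\Delta_z=\Delta_z^a+\Delta_z^g$, where
\begin{align*}
\Delta_z^a&=\eps^{-d}\theta\int_0^T\!\!\int_{B_{z,R_0}}(\tilde a-a)\nab\tilde c_\eps\cdot\nab v_\eps,\\
\Delta_z^g&=\eps^{-d}\int_0^T\!\!\int_\Omega\big(G_\eps(c_\eps)-\tilde G_\eps(\tilde c_\eps)-G_\eps'(c_\eps)\delta_z\big)v_\eps .
\end{align*}
Lemma \ref{lem:par} with $p=2m$ and the Cauchy--Schwarz inequality give $[\Delta_z^a]_m\le C\int_0^Tt^{-\alpha}dt\le C$. The integrand of $\Delta_z^g$ is bounded, and by (A3)$'$ it is at most $C\delta_z^2$ outside $B_{z,R_0}$. So $[\Delta_z^g]_m\le C$ by Lemma \ref{lem:tail}. Now \eqref{ES} and Jensen's inequality give $\|\Theta-\E\Theta\|_{(m)}\le C\eps^{d/2}[\Delta_z]_m$, which proves (i).

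\emph{Step 2 (Limit of the differences).} For $z=\lfloor\x/\eps\rfloor$ put
\[
\Psi_\eps(\x)=\eps^{-d}\big(\Theta(\tau_{-z}\oN)-\Theta(\tau_{-z}(\omega^0)^{(N)})\big).
\]
This is $\Delta_z$ seen from the cell $z$. Define $\Psi_\eps^R$ in the same way, with the integral in $\Delta_z^g$ restricted to $B_{z,R}$, where $R\ge R_0$. For large $N$, $\Psi_\eps^R$ is given by \eqref{Psi} with $c_0^M$, $v_0^M$, $\Gamma c_0$, $\Gamma v_0$ replaced by
\[
\cT c_\eps^M,\qquad\cT v_\eps^M,\qquad\sqrt\theta\,\cT\nab c_\eps^M,\qquad\sqrt\theta\,\cT\nab v_\eps^M .
\]
Lemma \ref{lem:conv} applies to these functions. It also applies to their values at $\omega^0$, because $\omega^0$ has the same law as $\omega$. The energies are bounded uniformly in time, so $\Psi_\eps^R\to\Psi_h^R$ in $L^1(\Sigma\times\PP)$. By the bounds of Step 1 the convergence holds in $L^2$. Lemma \ref{lem:tail} gives $\lim_R\limsup_\eps\|\Psi_\eps-\Psi_\eps^R\|_{L^2}=0$. Hence $\Psi_h^R$ is a Cauchy sequence, and
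\begin{equation}\label{Psiconv}
\Psi_\eps\to\Psi_h\quad\text{in }L^2(\Sigma\times\PP).
\end{equation}

\emph{Step 3 (Martingale argument).} The variables $X_z=\E[\Delta_z\,|\,\cF_z]$, $z\in I_N$, are martingale differences in lexicographic order, and $S_\eps(h)=\eps^{d/2}\sum_zX_z$. Given $\eta>0$, choose $\Psi^\eta$ with $\|\Psi_h-\Psi^\eta\|_{L^2}\le\eta$ which is bounded, smooth in $\x$, and depends on $\omega_0'$ and finitely many $\omega_z$. Put $\psi^\eta=\E[\Psi^\eta|\cF_0]$ and $X_z^\eta=\psi^\eta(\eps z,\tau_z\omega)$.

Except for those $z$ within a fixed distance of the boundary of $I_N$, shift invariance and Jensen's inequality give
\[
\E|X_z-X_z^\eta|^2\le\E|\Psi_\eps(\eps z)-\Psi^\eta(\eps z)|^2 .
\]
The exceptional $z$ form a vanishing fraction of $I_N$, and $[X_z]_4\le C$. So \eqref{Psiconv} implies $\limsup_\eps[X_z-X_z^\eta]_2\le\eta$. The $X_z^\eta$ are bounded and have a finite range of dependence. Therefore $\eps^d\sum_z(X_z^\eta)^2\to\int_\Sigma\E(\psi^\eta)^2$ in $L^1(\PP)$. Letting $\eta\to0$ we obtain
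\[
\eps^d\sum_zX_z^2\to\sigma_h^2\ \text{ in }L^1(\PP),\qquad\eps^d\,\E\max_zX_z^2\to0 .
\]
By the martingale central limit theorem \cite[Theorem 2.3]{McLeish}, these two properties imply that $S_\eps(h)$ converges in law to the centred Gaussian with variance $\sigma_h^2$. The moments converge by (i).
\end{proof}

\section{Conclusion and outlook}

For a random layer, the three classical interface laws describe the limit of the solution, and a single sample deviates from the mean by a Gaussian field of size $\eps^{(n-1)/2}$. The randomness of the kinetics enters this field for every $\gamma$, and that of the diffusion coefficient only for $\gamma=\pm1$. In three dimensions the fluctuation is as large as a first order corrector. Higher order deterministic interface conditions can therefore improve the prediction of the mean, but in general not the order of the error for a given sample.

Some questions remain open. For $\gamma=1$ we have proved the convergence of the solution and identified its fluctuations, but we give no rate for $\E c_\eps-c_0$. For $0<\gamma<1$ we expect that a model which keeps the cell problem removes the term $\eps^{1-\gamma}$ from Theorem \ref{thm:error}. We have not decided whether the logarithm for $n=3$ is necessary. Curved interfaces, lateral boundaries, discontinuous coefficients and perforated layers would require further arguments.

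\appendix
\section{Regularity for the macroscopic problem}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $(b,D_{nn})$ be the last column of $D^\pm$. The shear $\x\mapsto\x-x_nb/D_{nn}$ fixes $\Sigma$ and preserves the measure on each horizontal plane. It transforms $D^\pm$ into $\operatorname{diag}(S,D_{nn})$ with $S$ positive definite. Put $\rho(\xi)=((1+S\xi\cdot\xi)/D_{nn})^{1/2}$. Separation of variables shows that $\Lambda^\pm$ is the Fourier multiplier $D_{nn}\rho\tanh(H\rho)$, a positive elliptic symbol of order one. The two bounds for $\Lambda^\pm$ follow from Mikhlin's theorem on the torus.

By the maximum principle, $\psi\mapsto E^\pm\psi(\cdot,x_n)$ is a convolution with a nonnegative measure of mass at most one. So it is a contraction on every $L^p(\Sigma)$, and the adjoint $(E^\pm)^*$ maps $L^p(\Omega^\pm)$ boundedly into $L^p(\Sigma)$.

We write $U^\pm=E^\pm U^M+U_D^\pm$, where $U_D^\pm$ has zero trace on $\Sigma$ and depends only on $F^\pm$. Testing the bulk equation with $E^\pm\psi$ gives $j^\pm=\Lambda^\pm U^M-(E^\pm)^*F^\pm$. Thus \eqref{interface} becomes
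\begin{equation}\label{symbol}
U^M=m_\ell^{-1}\Big(\int_{-1}^1F^Mds+\sum_\pm(E^\pm)^*F^\pm\Big),\qquad m_\ell(\xi)=2+2\ell A^*\xi\cdot\xi+\Lambda^+(\xi)+\Lambda^-(\xi).
\end{equation}
Uniformly in $\ell\in[0,1]$, the symbol $m_\ell$ is comparable to $1+|\xi|+\ell|\xi|^2$, and $|\nabla^km_\ell|\le Cm_\ell(1+|\xi|)^{-k}$. Mikhlin's theorem, applied to $1/m_\ell$, $\xi_j/m_\ell$ and $\ell\xi_j\xi_k/m_\ell$, gives the bound for $U^M$. The bound for $j^\pm$ follows from its formula.
\end{proof}

\end{document}
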